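\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\rad}{\operatorname{rad}}

\title{Sharp asymptotics for the half-space two-point function of self-avoiding walks in dimensions $d>4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
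\begin{document}
\maketitle

\begin{abstract}
We determine the half-space two-point function of the strictly and of the weakly self-avoiding walk in every dimension $d>4$. We prove up-to-constant estimates with the exact exponential rate, for all pairs of points and uniformly near criticality, together with an exact asymptotic formula. The proofs rest on a maximum principle for the lace expansion.
\end{abstract}

\section{Introduction}

A critical lattice model behaves differently near a wall than in the bulk, and this is recorded by its \emph{surface} critical exponents. For self-avoiding walks in dimensions $d>4$, one expects these to be the exponents of a random walk killed at the wall.

The full space is well understood, mainly through the \emph{lace expansion} of Brydges and Spencer \cite{BS85}. Hara and Slade \cite{HS92} proved mean-field behaviour of the strictly self-avoiding walk for all $d>4$, and Hara \cite{Har08} found the asymptotics of its critical two-point function. Near-critical upper bounds were obtained in \cite{Sla23,Liu25}. Recently, Liu and Slade \cite{LS26} described the entire crossover from critical to Ornstein--Zernike decay. For an approach to full-space bounds that avoids the lace expansion, see \cite{DMPS26}.

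Much less is known in a half-space, where translation invariance is lost. For sufficiently weak repulsion, Duminil-Copin and Panis \cite{DP24} proved near-critical upper and lower bounds for walks started on the wall. Their bounds have different constants in the exponential, and their lower bound is restricted to a cone around the normal direction. We are not aware of a corresponding result for the strictly self-avoiding walk. For critical percolation in high dimensions, up-to-constant half-space estimates are due to Chatterjee and Hanson \cite{CH20} and, for all pairs of points, to Panis and Schapira \cite{PS25}.

In this paper we treat the strictly self-avoiding walk as well, allow arbitrary endpoints, and identify both the exponential rate and the multiplicative constant.

\paragraph{Notations.} Write $|x|$ for the Euclidean norm, $\br x:=1\vee|x|$, and $\mathbf e_1$ for the first unit vector. Let $\HH:=\{x\in\Z^d:x_1\ge1\}$ and $\bar x:=(-x_1,x_2,\dots,x_d)$. For a nearest-neighbour path $\gamma$, let $|\gamma|$ be its number of steps, $\gamma_*:=\gamma(|\gamma|)-\gamma(0)$ its displacement, and $\rad(\gamma):=\max_j|\gamma(j)-\gamma(0)|$. We write $f\asymp g$ if $cg\le f\le Cg$. Unless stated otherwise, $c,C>0$ depend only on $d$ and on the parameter $\lambda$ below.

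\subsection{Definitions and statements of the results}

Throughout, $d>4$. For $\lambda\in[0,1]$, $\beta>0$ and $x,y\in\Lambda\subset\Z^d$, set
\[
\rho(\gamma):=\prod_{0\le i<j\le|\gamma|}\big(1-\lambda\one_{\gamma(i)=\gamma(j)}\big),\qquad
G^\Lambda_\beta(x,y):=\sum_{\gamma:x\to y,\ \gamma\subset\Lambda}\beta^{|\gamma|}\rho(\gamma).
\]
The strictly self-avoiding walk is the case $\lambda=1$. Let $G_\beta(z):=G_\beta^{\Z^d}(0,z)$, let $\chi=\chi(\beta):=\sum_zG_\beta(z)$, and let $\beta_c:=\sup\{\beta:\chi(\beta)<\infty\}$. For $\beta<\beta_c$, the \emph{correlation length} $\xi_\beta$ and the norm $|\cdot|_\beta$ are defined by
\[
\frac{|z|_\beta}{\xi_\beta}=\lim_{n\to\infty}-\frac1n\log G_\beta(nz),\qquad|\mathbf e_1|_\beta=1 .
\]
We set $\xi_{\beta_c}:=\infty$ and $|z|_{\beta_c}:=|z|$. Our only inputs are three full-space bounds.

\begin{Def}
We call $\lambda$ \emph{admissible} if there is $K$ such that, for every $\beta\in[\beta_c/2,\beta_c)$,
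\begin{align}
G_\beta(z)&\le K\br z^{2-d}\exp\big(-|z|\sqrt{\beta_c-\beta}/K\big)&&\forall z\in\Z^d,\tag{H1}\label{H1}\\
|\hat G_\beta(k)|&\le K|k|^{-2}&&\forall k\in[-\pi,\pi]^d,\tag{H2}\label{H2}
\end{align}
and if moreover
\begin{equation}
\kappa:=\lambda\,\|G_{\beta_c}-\delta_0\|_2\,\|G_{\beta_c}\|_2<1.\tag{H3}\label{H3}
\end{equation}
\end{Def}

\emph{In every dimension $d>4$, the value $\lambda=1$ and all small enough $\lambda$ are admissible.} For $\lambda=1$, \eqref{H1} is the bound of \cite{Liu25} combined with $\xi_\beta\asymp(\beta_c-\beta)^{-1/2}$ from \cite{HS92}. The computer-assisted work \cite{HS92}, as summarised in \cite[Proposition~1.3]{Har08}, gives \eqref{H2} and $\sum_{z\ne0}G_{\beta_c}(z)^2\le0.493$. Hence $\kappa^2\le0.493\times1.493<1$. For small $\lambda$, \eqref{H1} is proved in \cite{Sla23,DP24}, with a critical bound uniform in $\lambda$, so that $\kappa=O(\lambda)$. For \eqref{H2}, see \cite{Sla22} or Remark~\ref{rem:small}.

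\begin{Thm}[Two-sided bounds]\label{thm:1}
Let $d>4$ and let $\lambda$ be admissible. There exists $\delta>0$ such that, uniformly in $\beta\in[\beta_c-\delta,\beta_c]$ and $x,y\in\HH$, with $\ell:=\br{x-y}$,
\[
G^\HH_\beta(x,y)\asymp\frac{(1+\ell/\xi_\beta)^{(d-3)/2}}{\ell^{d-2}}\,
e^{-|x-y|_\beta/\xi_\beta}\,\min\Big\{1,\ \frac{x_1y_1(1+\ell/\xi_\beta)}{\ell^2}\Big\}.
\]
\end{Thm}

For comparison, when $\lambda$ is small, \cite[Theorems~1.1--1.2]{DP24} bound $G_\beta^\HH(\mathbf e_1,y)$ from above by $Cy_1^{1-d}e^{-cy_1/\xi_\beta}$, and from below by $cy_1^{1-d}e^{-Cy_1/\xi_\beta}$ if $y_1\ge\max_j|y_j|$. For such $\lambda$, our constants do not depend on $\lambda$ and our window contains their range $[\frac1{2d},\beta_c]$, see Remark~\ref{rem:small}.

The second theorem says that the method of images becomes exact after a correction depending on the height of each endpoint. Define
\[
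\cC_\beta(z):=\int_0^\infty\exp\Big(-\frac{|z|_\beta^2}{4\tau}-\frac{\tau}{\xi_\beta^2}\Big)\frac{d\tau}{(4\pi\tau)^{d/2}},\qquad
\cD_\beta(x,y):=\cC_\beta(x-y)-\cC_\beta(x-\bar y).
\]

\begin{Thm}[Exact asymptotics]\label{thm:2}
Let $d>4$ and let $\lambda$ be admissible. There exist $\sigma>0$ and $h:\{1,2,\dots\}\to(0,\infty)$, with $h(p)=p+O(\sqrt p)$, such that
\[
G^\HH_\beta(x,y)=(1+o(1))\,\frac2{\sigma^2}\,\frac{h(x_1)h(y_1)}{x_1y_1}\,\cD_\beta(x,y).
\]
Here $x,y\in\HH$, $\beta\le\beta_c$, and $o(1)$ tends to $0$ uniformly as $(\beta_c-\beta)+|x-y|^{-1}\to0$.
\end{Thm}

No relation between $x_1$, $y_1$, $|x-y|$ and $\xi_\beta$ is assumed. For instance, if $|x-y|\to\infty$ and $x_1y_1=o(|x-y|^2)$, then
\[
G^\HH_{\beta_c}(x,y)\sim\frac{2\,\Gamma(d/2)}{\sigma^2\pi^{d/2}}\,\frac{h(x_1)h(y_1)}{|x-y|^d}.
\]
Letting $x_1,y_1\to\infty$ in the two theorems gives the corresponding full-space statements, which for $\lambda=1$ are due to \cite{Har08,LS26}.

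We do not reach the whole range of parameters. For intermediate $\lambda$, the results are conditional on \eqref{H1}--\eqref{H3}. We do not give the exact exponential rate far from $\beta_c$, and we prove nothing in dimension $d=4$.

The theorems also give the surface exponent $\gamma_1=\frac12$.

\begin{Cor}\label{cor}
Let $d>4$, let $\lambda$ be admissible, and fix $x\in\HH$. As $\beta\uparrow\beta_c$,
\[
\sum_{y\in\HH}G^\HH_\beta(x,y)\sim\frac2{\sigma^2}h(x_1)\,\xi_\beta\asymp x_1(\beta_c-\beta)^{-1/2}.
\]
For $\lambda=1$, the number $c_n^\HH$ of $n$-step self-avoiding walks in $\HH$ started at $\mathbf e_1$ satisfies $c_n^\HH\asymp\beta_c^{-n}n^{-1/2}$ for $n\ge1$.
\end{Cor}

\begin{proof}
We use that $\xi_\beta\asymp(\beta_c-\beta)^{-1/2}$ and that $|z|_\beta/|z|\to1$ uniformly, see \eqref{eq:ident}. By Theorem~\ref{thm:1}, each layer $\{y_1=p\}$ contributes an amount bounded in $\beta$. We may thus apply Theorem~\ref{thm:2} with $h(y_1)/y_1$ replaced by $1$. The sum of $\cD_\beta(x,y)$ over $y\neq x$ telescopes, up to $O(1)$, to the sum of $\cC_\beta$ over $2x_1$ hyperplanes. By Riemann summation, each of them gives $(1+o(1))\xi_\beta/2$. This proves the first claim.

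Let $\lambda=1$ and $a_n:=\beta_c^nc_n^\HH$, so that $\sum_na_ns^n\asymp(1-s)^{-1/2}$ on $[0,1)$. There are at most $C\beta_c^{-k}$ self-avoiding walks of $k$ steps from $0$ \cite{HS92}, so $a_n\le Ca_j$ for $j\le n$. Taking $s=1-1/(2n)$ gives $na_n\le C\sum_{j\le n}a_j\le C'\sqrt n$. Taking $s=1-1/(Mn)$ gives $c\sqrt{Mn}\le C\sqrt n+CMna_n$, which is the lower bound for $M$ large.
\end{proof}

\subsection{The maximum principle}

Set $\cJ(\gamma):=1$ if $|\gamma|=1$. If $|\gamma|=n\ge2$, set
\[
\cJ(\gamma):=\sum_{\mathcal G}\prod_{(i,j)\in\mathcal G}\big(-\lambda\one_{\gamma(i)=\gamma(j)}\big),
\]
where $\mathcal G$ runs over the sets of pairs $0\le i<j\le n$ whose open intervals cover $(0,n)$. The lace expansion \cite{BS85,Sla06} starts from the identity $\rho(\gamma)=\sum_{n=1}^{|\gamma|}\cJ(\gamma[0,n])\rho(\gamma[n,|\gamma|])$. It holds path by path, and can therefore be summed in any domain. Define the symmetric kernels
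\[
J^\Lambda_\beta(x,y):=\sum_{\gamma:x\to y,\ \gamma\subset\Lambda,\ |\gamma|\ge1}\beta^{|\gamma|}\cJ(\gamma),\qquad F_\beta^\Lambda:=I-J_\beta^\Lambda .
\]
We omit $\Lambda$ when $\Lambda=\Z^d$, and write $J_\beta(z):=J_\beta(0,z)$. The sums converge absolutely by Lemma~\ref{lem:diag} below.

\begin{Lem}\label{lem:max}
Let $\lambda$ be admissible and $\beta\in[\beta_c/2,\beta_c)$. Then $F^\Lambda_\beta G^\Lambda_\beta=I$. Moreover, $f=G_\beta^\Lambda(F_\beta^\Lambda f)$ for every $f:\Lambda\to\R$ of at most linear growth. In particular, $F^\Lambda_\beta f\ge0$ implies $f\ge0$.
\end{Lem}

\begin{proof}
Summing the identity above gives $G^\Lambda_\beta=I+J^\Lambda_\beta G^\Lambda_\beta$. Transpose this relation and apply it to $f$. Fubini's theorem applies by \eqref{H1} and \eqref{eq:d1}. Finally, $G_\beta^\Lambda\ge0$.
\end{proof}

The kernel $J_\beta^\Lambda$ changes sign, so it does not define a random walk. Nevertheless, Lemma~\ref{lem:max} makes the classical method of barriers for elliptic equations available. We also need a finite-energy bound: for neighbours $x,x'\in\Lambda$ and $\beta\in[\beta_c/2,\beta_c]$,
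\begin{equation}\label{eq:fe}
G^\Lambda_\beta(x',y)\le\big(\beta^{-1}+G_\beta(x-x')\big)G^\Lambda_\beta(x,y)\le CG^\Lambda_\beta(x,y).
\end{equation}
Indeed, a path from $x'$ that avoids $x$ can be preceded by the step $xx'$ without changing $\rho$. Any other path can be cut at its first visit to $x$.

\section{Proof of Theorem~\ref{thm:1}}

Fix an admissible $\lambda$. After recording bounds on $J_\beta$, we proceed in three steps. First, we solve a one-dimensional problem which describes the layer near the wall and produces $h$. Second, we build an approximate solution in the full space. Third, we multiply the two objects, and absorb all errors with a barrier.

\subsection{Bounds on the kernel}

Set $t:=\beta_c-\beta$ and $\pi_\beta(\gamma):=\beta^{|\gamma|}|\cJ(\gamma)|$. Below, $\gamma$ runs over paths from $0$ with at least one step. The two lemmata of this subsection are proved in Appendix~\ref{app:A}.

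\begin{Lem}\label{lem:diag}
For every $K'$, there exist $a_0,C>0$ with the following property. Let $\beta\in[\beta_c/2,\beta_c]$ and $a\in[0,a_0]$ satisfy $G_\beta(z)\le K'\br z^{2-d}e^{-a|z|}$ for all $z$. Then, for all $z$ and $n\geq1$,
\begin{align}
\sum_{\gamma:\ \gamma_*=z}\pi_\beta(\gamma)&\le C\br z^{-d-4}e^{-2a|z|},\label{eq:d1}\\
\sum_{\gamma:\ \rad(\gamma)\ge n}\pi_\beta(\gamma)e^{2a|\gamma_*|}&\le Cn^{-5/2},\label{eq:d2}\\
\sum_\gamma|\gamma|\,\pi_\beta(\gamma)&\le C.\label{eq:d3}
\end{align}
The contribution of paths with $|\gamma|\ge2$ obeys these bounds with $C\lambda$ in place of $C$.
\end{Lem}

By \eqref{H1}, the lemma always applies with $a=0$. Use \eqref{eq:d3} for $|\gamma_*|\le t^{-1/4}$ and \eqref{eq:d1} otherwise, to get
\begin{equation}\label{eq:cont}
\sum_\gamma\big(\pi_{\beta_c}(\gamma)-\pi_\beta(\gamma)\big)\br{\gamma_*}^j\le Ct^{1-j/4}\qquad(j=0,1,2).
\end{equation}
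We have $\chi\asymp1/t$, by \eqref{H1} and the classical bound $\chi\ge\beta_c/t$. From $(1-\hat J_\beta)\hat G_\beta=1$ and \eqref{H2}, we obtain
\begin{equation}\label{eq:IR}
\hat J_\beta(0)=1-1/\chi,\qquad\hat J_{\beta_c}(0)=1,\qquad|1-\hat J_{\beta_c}(k)|\ge|k|^2/K .
\end{equation}
Let $\sigma_\beta^2:=\sum_zz_1^2J_\beta(z)$ and $\sigma^2:=\sigma^2_{\beta_c}$. For $\beta<\beta_c$, one has $\sigma_\beta^2=\chi^{-2}\sum_zz_1^2G_\beta(z)\ge0$. Hence $\sigma_\beta^2=\sigma^2+O(\sqrt t)$ by \eqref{eq:cont}, and $\sigma^2>0$ by \eqref{eq:IR}. From now on $t$ is small, and we define
\[
m:=\sqrt{2/(\sigma_\beta^2\chi)}\asymp\sqrt t,\qquad P(\zeta):=\chi\sum_zJ_\beta(z)\big(e^{m\zeta\cdot z}-1\big).
\]
At $\beta_c$ we set $m:=0$.

\begin{Lem}\label{lem:rate}
For $t$ small enough, $G_\beta(z)\le C\br z^{2-d}e^{-0.8m|z|}$ for all $z$.
\end{Lem}

For $x\in\HH$ and $v\in\Z^d$, let $V_\beta(x,v)$ be the sum of $\beta^{|\gamma|}\cJ(\gamma)$ over the paths from $x$ to $v$ that leave $\HH$. For $f$ defined on $\Z^d$,
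\begin{equation}\label{eq:split}
F^\HH_\beta f(x)=F_\beta f(x)+\sum_vV_\beta(x,v)f(v).
\end{equation}
By the two lemmata, $|J_\beta^\Lambda(x,x+z)|$ and $|V_\beta(x,x+z)|$ are at most $C\bar J(z)$, where
\[
\bar J(z):=\br z^{-d-4}e^{-1.6m|z|}.
\]
A path from $x$ that leaves $\HH$ has radius at least $x_1$. Using \eqref{eq:d2} for $|z|\le x_1$ and \eqref{eq:d1} otherwise, we find
\begin{equation}\label{eq:V}
\sum_z|V_\beta(x,x+z)|\,(x_1+|z|)^\alpha e^{1.6m|z|}\le Cx_1^{\alpha-5/2}\qquad(0\le\alpha\le1).
\end{equation}

\subsection{The boundary profile}

We extend sequences $(\eta(p))_{p\ge1}$ to odd functions on $\Z$, and view them as functions of the first coordinate. On such functions, \eqref{eq:split} at $\beta_c$ reads $\sF=\sF_0+\sV$, where $\sF$, $\sF_0$ and $\sV$ are the actions of $F^\HH_{\beta_c}$, $F_{\beta_c}$ and $V_{\beta_c}$. Set $\nabla\eta(p):=\eta(p+1)-\eta(p)$ and $\Delta\eta(p):=\nabla\eta(p)-\nabla\eta(p-1)$. Introduce the Banach spaces
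\[
Y:=\{g:\sup_{p\ge1}p^{3/2}|g(p)|<\infty\},\qquad X:=\{\eta:\Delta\eta\in Y,\ \nabla\eta(p)\to0\text{ as }p\to\infty\}.
\]
The map $\Delta:X\to Y$ is an isomorphism, with inverse given by
\begin{equation}\label{eq:invD}
\eta(p)=-\sum_{k\ge1}(p\wedge k)\,\Delta\eta(k).
\end{equation}
Elements of $X$ satisfy $\eta(p)=O(p^{1/2})$ and $\nabla\eta(p)=O(p^{-1/2})$.

The main point is to exclude a bounded solution of $\sF\eta=0$. Such a solution would make the wall act as a reflecting one, which is incompatible with $G_\beta^\HH\le G_\beta$.

\begin{Lem}\label{lem:res}
If $\sF\eta=0$ and $\eta(p)$ has a finite limit $\eta_\infty$ as $p\to\infty$, then $\eta=0$.
\end{Lem}

\begin{proof}
Since $F^\HH_{\beta_c}\eta=0$, we have, with sums over paths from $0$,
\[
F^\HH_\beta\eta(v)=\sum_\gamma(\beta_c^{|\gamma|}-\beta^{|\gamma|})\cJ(\gamma)\one_{v+\gamma\subset\HH}\,\eta\big(v_1+(\gamma_*)_1\big),
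\qquad\frac1\chi=\sum_\gamma(\beta_c^{|\gamma|}-\beta^{|\gamma|})\cJ(\gamma).
\]
Fix $\varepsilon>0$. By \eqref{eq:d3}, dominated convergence, and $t\asymp1/\chi$, there is $p_0$, independent of $\beta$, such that
\[
|F^\HH_\beta\eta(v)|\le\chi^{-1}\big(|\eta_\infty|+\varepsilon+C\|\eta\|_\infty\one_{v_1\le p_0}\big).
\]
By \eqref{H1}, the sum of $G_\beta$ over a hyperplane $\{z_1=n\}$ is $O(t^{-1/2})=o(\chi)$. By symmetry, it follows that $\sum_{v\in\HH}G_\beta(v-x)=\chi/2+o(\chi)$ for fixed $x$. Apply Lemma~\ref{lem:max}, bound $G_\beta^\HH$ by $G_\beta$, and let $\beta\uparrow\beta_c$ and then $\varepsilon\to0$. This gives $|\eta(x_1)|\le|\eta_\infty|/2$ for every $x\in\HH$. Hence $\eta_\infty=0$, and then $\eta=0$.
\end{proof}

\begin{Prop}\label{prop:h}
There exist sequences $h$ and $\psi$ such that $h(p)-p$ and $\psi(p)-p^{3/4}$ belong to $X$, and
\[
\sF h(p)=0,\qquad\sF\psi(p)=\tfrac{3}{32}\sigma^2p^{-5/4}\qquad(p\ge1).
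\]
\end{Prop}

\begin{proof}
Let $j(n):=\sum_{z_1=n}J_{\beta_c}(z)=O(\br n^{-5})$ and $b(n):=\sum_{k>|n|}(k-|n|)j(k)=O(\br n^{-3})$. Then $\Delta b=j-\delta_0$, so that $\sF_0\eta=-b*\Delta\eta$. We have $\hat b(0)=\sigma^2/2$, and $\hat b$ does not vanish by \eqref{eq:IR}. By Wiener's lemma with polynomial weights \cite{Jaf90}, $b$ has a convolution inverse which is $O(\br n^{-3})$. Hence convolution with $b$ is an automorphism of the odd sequences that are $O(p^{-\alpha})$, for each $\alpha\in[0,3]$. In particular, $\sF_0:X\to Y$ is an isomorphism.

By \eqref{eq:V}, $\sV$ maps $X$ boundedly into the sequences that are $O(p^{-2})$, so $\sV:X\to Y$ is compact. Let $\eta\in X$ satisfy $\sF\eta=0$. Then $b*\Delta\eta=\sV\eta$, so $\Delta\eta=O(p^{-2})$, and $\eta=O(p^{1/4})$ by \eqref{eq:invD}. Repeating this gives $\Delta\eta=O(p^{-9/4})$, so $\eta$ converges by \eqref{eq:invD}. Lemma~\ref{lem:res} yields $\eta=0$. By the Fredholm alternative, $\sF:X\to Y$ is invertible.

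For $\eta(p)=p$, we have $\sF\eta=\sV\eta\in Y$. For $\eta(p)=p^{3/4}$, we have $\sF_0\eta=\frac3{16}\hat b(0)p^{-5/4}+O(p^{-9/4})$ and $\sV\eta=O(p^{-7/4})$. In both cases, adding a suitable element of $X$ gives the result.
\end{proof}

\subsection{An approximate solution in the bulk}

Let $R$ be large. Until the end of Section~\ref{sec:barrier}, we assume that $0<m\le1/R$, and constants do not depend on $R$. Set $\varepsilon_m:=m^{7/4}$.

By symmetry, $P(\zeta)=\chi\sum_zJ_\beta(z)(\cosh(m\zeta\cdot z)-1)$, and the quadratic term of this expression is $|\zeta|^2$. Since $|J_\beta|\le C\bar J$, each derivative of $P(\zeta)-|\zeta|^2$ is $O(m^2\log(1/m))=O(\varepsilon_m)$ on $\{|\zeta|\le3/2\}$. Therefore $\{|\zeta|\le3/2:P(\zeta)\le1\}$ is a smooth, strictly convex body. Let $s$ be its support function. This is the Wulff-shape description of the decay rate, as in \cite{Iof98,LS26}. The function $s$ is a norm, it is even in each coordinate, and the implicit function theorem gives
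\begin{equation}\label{eq:s}
\big|\nabla^j(s(z)-|z|)\big|\le C_j\varepsilon_m|z|^{1-j}\qquad(j\ge0).
\end{equation}
At $\zeta=\nabla s(z)$, we have $P(\zeta)=1$ and $\zeta\cdot z=s(z)$, and $\nabla P(\zeta)$ is parallel to $z$. Let $\vartheta_0(z):=\frac12\zeta\cdot\nabla P(\zeta)$. This function is homogeneous of degree $0$, and equals $1+O(\varepsilon_m)$ in every $C^j$ norm on the unit sphere. We have $\nabla P(\nabla s(z))=2\vartheta_0(z)z/s(z)$. Taking the divergence gives
\begin{equation}\label{eq:div}
\operatorname{tr}\big(\nabla^2P(\zeta)\,\nabla^2s(z)\big)=2(d-1)\vartheta_0(z)/s(z).
\end{equation}

Fix a smooth $\omega:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define on $\R^d$
\[
q:=|z|^2+\omega(m|z|)\big(s(z)^2-|z|^2\big),\qquad\vartheta:=\tfrac12\sigma_\beta^2\big[1+\omega(m|z|)(\vartheta_0(z)-1)\big],
\]
and
\[
r:=\sqrt{q+R^2},\qquad T:=\frac{r^2}{1+mr},\qquad U:=\frac{(1+mr)^{(d-3)/2}}{r^{d-2}}e^{-mr},\qquad L:=\frac{\sqrt T}{10}.
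\]
Note that $R^2/2\le T\le r^2$, that $T$ increases with $r$, and that $U$ decreases with $r$. The function $r$ is $1.1$-Lipschitz and increases with $|z_1|$. Hence
\begin{equation}\label{eq:Ulip}
U(z+n)\le CU(z)e^{1.2m|n|}\qquad\text{if }r(z+n)\ge r(z)/2 .
\end{equation}
If instead $r(z+n)<r(z)/2$, then $|n|\ge r(z)/3$ and $\bar J(n)U(z+n)\le Cr(z)^{-6}r(z+n)^{2-d}U(z)$. Summing over both cases controls the long jumps:
\begin{equation}\label{eq:LJ}
\sum_{|n|>L'}\bar J(n)U(z+n)\le CL'^{-4}U(z)\qquad(1\le L'\le r(z)).
\end{equation}

We now smooth the massive Green function at scale $R$. For $\nu\ge0$, set
\[
w(\tau):=e^{-(R^2/\tau)^{1/8}},\qquad I_\nu(q):=\int_0^\infty w(\tau)\,\tau^{-\nu}e^{-q/(4\tau)-m^2\tau}\frac{d\tau}{(4\pi\tau)^{d/2}},
\]
and define
\[
u(z):=I_0(q(z)),\qquad\Psi(z):=\tfrac18R^{1/4}I_{9/8}(q(z)).
\]
We have $I_\nu'=-I_{\nu+1}/4$ and $w'=\frac18R^{1/4}\tau^{-9/8}w$. The heat equation and an integration by parts in $\tau$ give
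\begin{equation}\label{eq:heat}
m^2I_0-4qI_0''-2dI_0'=\tfrac18R^{1/4}I_{9/8}.
\end{equation}
For a smooth function $g$ that is even in $z_1$, write $\dd g:=-z_1^{-1}\partial_1g$. This is again smooth and even in $z_1$. The next lemma is proved in Appendix~\ref{app:B}.

\begin{Lem}\label{lem:heat}
The following estimates hold.
\begin{enumerate}
\item[(a)] $I_\nu(q(z))\asymp T^{-\nu}U$ for each fixed $\nu\ge0$.
\item[(b)] For $0\le j\le3$, $\dd^ju\asymp T^{-j}U$ and $|\nabla\dd^ju|\le CR^{-1}\dd^ju$. Moreover, $\dd\Psi\asymp\Psi/T$ and $|\dd\vartheta|\le C\varepsilon_m/T$.
\item[(c)] $A(s):=e^{ms}I_0(s^2)$ satisfies $|A^{(j)}(s)|\le Cs^{-j}A(s)$ for $s\ge1/m$ and $j\le4$.
\end{enumerate}
\end{Lem}

\begin{Lem}\label{lem:bulk}
On $\Z^d$, one has $F_\beta u=\vartheta\Psi+O(T^{-7/4}U)$.
\end{Lem}

\begin{proof}
By \eqref{eq:LJ}, the jumps $|n|>L$ contribute $O(T^{-2}U)$ to $\sum_nJ_\beta(n)u(z-n)$. We treat the others by Taylor expansion.

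\emph{Case $|z|\le3/m$.} Here $T\asymp r^2$, and $|\nabla^ju|\le Cr^{-j}U$ within distance $L$ of $z$, for $j\le4$. Odd moments of $J_\beta$ vanish, and $1/\chi=\sigma_\beta^2m^2/2$. Expanding to fourth order gives
\[
F_\beta u=\tfrac12\sigma_\beta^2\,(m^2u-\operatorname{tr}\nabla^2u)+O(r^{-4}U\log r).
\]
By \eqref{eq:s} and \eqref{eq:heat}, the first term is $\vartheta\Psi+O(\varepsilon_mr^{-2}U)$. Since $\varepsilon_m\le Cr^{-7/4}$, the claim follows.

\emph{Case $|z|>3/m$.} Here $T\asymp r/m$, and $q=s^2$ within distance $L$ of $z$. Let $s=s(z)$ and $\zeta=\nabla s(z)$. Write $u(z-n)=e^{-ms}e^{m\zeta\cdot n}g(n)$, where
\[
g(n):=A(s(z-n))\exp\big(-m[s(z-n)-s(z)+\zeta\cdot n]\big).
\]
The bracket vanishes to second order at $n=0$, and its $j$-th derivatives are $O(r^{1-j})$ for $j\geq2$. With Lemma~\ref{lem:heat}(c), this gives $|\nabla^jg(n)|\le CT^{-j/2}A$ for $|n|\le L$ and $j\le4$, and $|\nabla^3g(0)|\le Cmr^{-2}A$. Moreover,
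\[
\nabla g(0)=-A'\zeta,\qquad\nabla^2g(0)=A''\zeta\otimes\zeta+(A'-mA)\nabla^2s .
\]
Expand $g$ at $0$ and sum against $J_\beta(n)e^{m\zeta\cdot n}\one_{|n|\le L}$. The fourth-order remainder contributes $O(T^{-2}A\log T)$. So does the third-order term, because the third moments of this kernel are $O(m\log T)$ by the symmetry of $J_\beta$. The moments of order $j=0,1,2$ are, up to $O(L^{j-4})$, equal to $1$, $\frac12\sigma_\beta^2m\nabla P(\zeta)$ and $\frac12\sigma_\beta^2\nabla^2P(\zeta)$. Using \eqref{eq:div}, we get
\[
-e^{ms}F_\beta u=\vartheta\Big[A''-2mA'+\frac{d-1}{s}(A'-mA)\Big]+O(\varepsilon_m|A''|)+O(T^{-2}A\log T).
\]
By \eqref{eq:heat}, the bracket equals $-e^{ms}\Psi$. Finally, $\varepsilon_m|A''|\le Cm^{7/4}r^{-2}A\le CT^{-7/4}A$.
\end{proof}

\subsection{The barrier}\label{sec:barrier}

For $y\in\HH$, define
\[
D(x)=D_y^R(x):=u(x-y)-u(x-\bar y),\qquad S(x)=S_y^R(x):=\Psi(x-y)-\Psi(x-\bar y).
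\]

\begin{Prop}\label{prop:main}
For every $\varepsilon>0$, there exists $R_0$ such that, for all $R\ge R_0$, all $\beta$ with $0<m\le1/R$, and all $x,y\in\HH$,
\[
\Big|\frac{\sigma^2}2\sum_{v\in\HH}G^\HH_\beta(x,v)S_y^R(v)-\frac{h(x_1)}{x_1}D_y^R(x)\Big|\le\varepsilon D_y^R(x).
\]
\end{Prop}

In this subsection, $p:=x_1$, and $T,U,L$ are evaluated at $x-y$. The symbol $o(\cdot)$ refers to $R\to\infty$, uniformly in $x,y\in\HH$ and $\beta$.

We begin with the structure of $D$. For $\alpha\in[-1,1]$, let
\[
Z_\alpha:=\Big(\sqrt{p^2+y_1^2-2\alpha py_1},\ x_2-y_2,\dots,x_d-y_d\Big).
\]
Any smooth $g$ even in $z_1$ satisfies $\frac d{d\alpha}g(Z_\alpha)=py_1\,\dd g(Z_\alpha)$ and $\partial_pg(Z_\alpha)=(\alpha y_1-p)\,\dd g(Z_\alpha)$. Therefore, on all of $\R^d$,
\begin{equation}\label{eq:phi}
D=p\,\phi,\qquad\partial_1\phi=p\,(\phi_+-\phi_-),
\end{equation}
where
\[
\phi:=y_1\int_{-1}^1\dd u(Z_\alpha)\,d\alpha,\quad\phi_-:=y_1\int_{-1}^1\dd^2u(Z_\alpha)\,d\alpha,\quad\phi_+:=\frac{y_1^3}2\int_{-1}^1(1-\alpha^2)\,\dd^3u(Z_\alpha)\,d\alpha .
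\]
(The formula for $\phi_+$ uses an integration by parts in $\alpha$.) These three functions are positive and even in $p$.

Let $x\in\HH$. Then $T(Z_\alpha)\ge T$, and $Z_\alpha$ is a $1$-Lipschitz function of $x$. Lemma~\ref{lem:heat}(b) and \eqref{eq:Ulip} give $\phi_-\le C\phi/T$ and $|\partial_1\phi|\le C\phi/R$. They also give, for $g\in\{\phi,\phi_+,\phi_-\}$,
\begin{equation}\label{eq:reg}
|g(x+z)-g(x)|\le Cg(x)\min\{1,|z|/R\}\,e^{1.2m|z|}\qquad(|z|\le L).
\end{equation}
Next, $\dd\log u\asymp1/T(\cdot)$, and $T(Z_\alpha)\asymp T$ as long as $py_1(1-\alpha)\le2T$. Thus $\log[u(x-y)/u(x-\bar y)]$ is of order $py_1/T$ if $py_1\le T$, and is at least $c$ otherwise. The same holds for $\Psi$. Consequently,
\begin{equation}\label{eq:D}
D\asymp U\min\{1,py_1/T\},\qquad S\asymp R^{1/4}T^{-9/8}D .
\end{equation}

All errors will be compared to the positive function
\[
\cE:=S+p^{-5/4}\phi+p^{3/4}\phi_+ .
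\]

\begin{Lem}\label{lem:small}
The quantities $T^{-7/4}U$, $p^{-1/4}S$, $p^{3/4}\phi_-$ and $p^{1/2}\phi_+$ are all $o(\cE)$.
\end{Lem}

\begin{proof}
By \eqref{eq:D}, $D\ge cU\min\{1,p/T\}$. Using the term $p^{-5/4}\phi=p^{-9/4}D$ if $p\le\sqrt T$, and the term $S$ otherwise, we get $\cE\ge cT^{-13/8}U$. This handles the first quantity.

The second and third are at most $Cp^{-1/4}D/T$. If $p\le\sqrt{T/R}$, this is at most $CR^{-1}p^{-9/4}D$. Otherwise, it is at most $CR^{1/8}T^{-9/8}D\le CR^{-1/8}S$.

If $p\ge\sqrt R$, the last quantity is at most $R^{-1/8}p^{3/4}\phi_+$. Otherwise, \eqref{eq:phi} gives $p\phi_+\le|\partial_1\phi|+p\phi_-\le C\phi/R$, so that $p^{1/2}\phi_+\le CR^{-5/8}p^{-5/4}\phi$.
\end{proof}

\begin{Lem}\label{lem:barrier}
On $\HH$, one has
\begin{align}
F^\HH_\beta(h\phi)&=\tfrac12\sigma^2S+o(\cE),\label{eq:Fh}\\
F^\HH_\beta(\psi\phi)&=\tfrac3{32}\sigma^2p^{-5/4}\phi+\tfrac14\sigma^2p^{3/4}\phi_++o(\cE).\label{eq:Fpsi}
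\end{align}
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:heat}(b), $|\vartheta(x-y)-\vartheta(x-\bar y)|\le C\varepsilon_m\min\{1,py_1/T\}$. Also, $\vartheta=\sigma^2/2+o(1)$. Lemmata~\ref{lem:bulk} and~\ref{lem:small} thus give
\begin{equation}\label{eq:FD}
F_\beta D=\tfrac12\sigma^2S+o(\cE).
\end{equation}
Let $\eta\in\{h,\psi\}$. Set $\theta:=\eta(p)/p$ and $c_\eta:=\nabla\eta(p)-\theta$, and define $e_\eta(p,n)$ by
\[
\eta(p+n)=\theta\,(p+n)+c_\eta\,n+e_\eta(p,n).
\]
Equivalently, $e_\eta(p,n)=\eta(p+n)-\eta(p)-n\nabla\eta(p)$. Proposition~\ref{prop:h} implies
\begin{equation}\label{eq:c}
c_h=O(p^{-1/2}),\qquad c_\psi=-\tfrac14p^{-1/4}+O(p^{-1/2}),\qquad|e_\eta(p,n)|\le Cn^2p^{-5/4}.
\end{equation}
For the last bound, use $\Delta\eta=O(p^{-5/4})$ if $|n|\le p/2$. If $|n|>p/2$, subtract the linear part in the case of $h$, and bound the terms separately.

We have $|\eta\phi|\le C|D|$ on $\Z^d$. By \eqref{eq:LJ} at $x-y$ and $x-\bar y$,
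\begin{equation}\label{eq:LJD}
\sum_{|z|>L}\bar J(z)|D(x+z)|\le CT^{-2}U=o(\cE).
\end{equation}
Hence \eqref{eq:split} yields
\[
F^\HH_\beta(\eta\phi)(x)=\theta F_\beta D(x)-c_\eta\Sigma_1-\Sigma_2+\Sigma_3+o(\cE),
\]
where, with all sums restricted to $|z|\le L$,
\begin{gather*}
\Sigma_1:=\sum_zJ_\beta(z)z_1\phi(x+z),\qquad\Sigma_2:=\sum_zJ_\beta(z)e_\eta(p,z_1)\phi(x+z),\\
\Sigma_3:=\sum_zV_\beta(x,x+z)\eta(p+z_1)\phi(x+z).
\end{gather*}

For $\Sigma_1$, pair $z$ with $\bar z$ and use \eqref{eq:phi}:
\[
\Sigma_1=\frac12\sum_{|z|\le L}J_\beta(z)z_1\int_{-z_1}^{z_1}(p+a)\,(\phi_+-\phi_-)\big(x+(a,z_2,\dots,z_d)\big)\,da .
\]
Apply \eqref{eq:reg}, bounding the minimum by $(|z|/R)^{1/2}$. Since $\sum_z\br z^{-d-4+7/2}<\infty$,
\[
\Sigma_1=\sigma^2p(\phi_+-\phi_-)+O\big(R^{-1/2}p(\phi_++\phi_-)\big).
\]
By \eqref{eq:c} and Lemma~\ref{lem:small}, $c_h\Sigma_1=o(\cE)$ and $-c_\psi\Sigma_1=\frac14\sigma^2p^{3/4}\phi_++o(\cE)$.

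For $\Sigma_2$, note that $\sF_0\eta(p)=-\sum_zJ_{\beta_c}(z)e_\eta(p,z_1)$. By \eqref{eq:cont}, \eqref{eq:reg} and \eqref{eq:c},
\[
|\Sigma_2+\phi\,\sF_0\eta(p)|\le Cp^{-5/4}\phi\,\big(R^{-1}+\sqrt t+L^{-2}\big)=o(\cE).
\]

Finally, $\Sigma_3$ and $\phi\,\sV\eta(p)$ are both $O(p^{-3/2}\phi)$ by \eqref{eq:V}. Their difference is also $O(p\phi/R)$, by \eqref{eq:cont} and \eqref{eq:reg}. Since $\min\{p^{-3/2},p/R\}\le R^{-1/10}p^{-5/4}$, this difference is $o(\cE)$.

Altogether, $-\Sigma_2+\Sigma_3=\phi\,\sF\eta(p)+o(\cE)$. We have $\theta=1+O(p^{-1/4})$ for $h$, and $\theta=O(p^{-1/4})$ for $\psi$. The result follows from \eqref{eq:FD}, Lemma~\ref{lem:small} and Proposition~\ref{prop:h}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Adding \eqref{eq:Fh} and \eqref{eq:Fpsi} shows that $F^\HH_\beta((h+\psi)\phi)\ge c\,\cE$ for $R$ large. By Lemma~\ref{lem:max}, $G^\HH_\beta\cE\le C(h+\psi)\phi\le C'D$. Now apply $G^\HH_\beta$ to \eqref{eq:Fh}, to obtain $h\phi=\frac12\sigma^2G^\HH_\beta S+o(D)$.
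\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:1}}

Let $R_0$ be given by Proposition~\ref{prop:main} for $\varepsilon=\frac14$, and let $R_0\le R\le R'\le1/m$. By \eqref{eq:D}, we have $D_y^{R'}\le CD_y^R$ on $\HH$, and $S^R_y(v)\le C(R/R')^{1/4}S_y^{R'}(v)$ when $|v-y|\ge R'$. Proposition~\ref{prop:main} at scale $R'$ therefore gives
\begin{equation}\label{eq:tail}
\sum_{v\in\HH:\ |v-y|\ge R'}G^\HH_\beta(x,v)S^R_y(v)\le C(R/R')^{1/4}D^R_y(x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Fix $R=R_0$, on which constants may now depend. We first show that, for $t>0$ small,
\begin{equation}\label{eq:GD}
G^\HH_\beta(x,y)\asymp D_y^{R}(x).
\end{equation}
Since $S_y^R\ge0$ on $\HH$ and $S_y^R(y)\ge c$, the upper bound follows from Proposition~\ref{prop:main} by keeping the term $v=y$.

For the lower bound, choose $p_0$ such that $h(p)\ge3p/4$ for $p\ge p_0$. If $x_1\ge p_0$, then Proposition~\ref{prop:main} and \eqref{eq:tail}, with $R'$ a large constant, give
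\[
\sum_{v\in\HH:\ |v-y|<R'}G^\HH_\beta(x,v)S^R_y(v)\ge cD^R_y(x).
\]
The left-hand side is at most $CG_\beta^\HH(x,y)$ by \eqref{eq:fe}. If $x_1<p_0$, compare $x$ with $x+p_0\mathbf e_1$, using \eqref{eq:fe} and \eqref{eq:D}. This proves \eqref{eq:GD}.

Let $x_1,y_1\to\infty$ with $x-y$ fixed. Then \eqref{eq:GD} and \eqref{eq:D} give $G_\beta\asymp U$, which identifies
\begin{equation}\label{eq:ident}
\xi_\beta^{-1}=m\,s(\mathbf e_1)\asymp\sqrt t,\qquad|z|_\beta=s(z)/s(\mathbf e_1)=(1+O(\varepsilon_m))|z| .
\end{equation}
In particular, $mr(z)=|z|_\beta/\xi_\beta+O(1)$ and $r(z)\asymp\br z$. Thus \eqref{eq:GD} and \eqref{eq:D} are the desired estimate for $\beta<\beta_c$. The case $\beta=\beta_c$ follows by monotone convergence.
\end{proof}

\begin{Rem}\label{rem:small}
Let $\lambda$ be small. Then \eqref{H1} holds with $K$ independent of $\lambda$ by \cite{DP24}, combined with the simple random walk bound when $\beta<\frac1{2d}$. Lemma~\ref{lem:diag} does not use \eqref{H2}, and gives $J_\beta(z)=\beta\one_{|z|=1}+O(\lambda\br z^{-d-4})$. This implies \eqref{H2} uniformly in $\lambda$, and $\beta_c=\frac1{2d}+O(\lambda)$. The constants in the proof above depend only on $d$, $K$, an upper bound on $\kappa$, and the norms of the two inverses in the proof of Proposition~\ref{prop:h}. The two operators being inverted are within $O(\lambda)$ of their values at $\lambda=0$. Hence, for small $\lambda$, Theorem~\ref{thm:1} holds on $[\frac1{2d},\beta_c]$ with constants depending only on $d$.
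\end{Rem}

\section{Proof of Theorem~\ref{thm:2}}

Proposition~\ref{prop:main} is already an exact asymptotic formula, but for an average of $G^\HH_\beta(x,\cdot)$ at scale $R$. We remove the average by a compactness argument, which requires a Liouville property in the bulk and another one at the wall.

\subsection{Two Liouville properties}

\begin{Lem}\label{lem:liou}
\begin{enumerate}
\item[(a)] A bounded function $f$ on $\Z^d$ with $F_{\beta_c}f=0$ is constant.
\item[(b)] Let $f:\HH\to\R$ satisfy $F^\HH_{\beta_c}f=0$. Assume that for every $\varepsilon>0$ there is $C_\varepsilon$ with $|f(v)|\le\varepsilon v_1+C_\varepsilon$ for all $v$. Then $f=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The kernel $J_{\beta_c}$ is summable, and $1-\hat J_{\beta_c}$ vanishes only at $0$ by \eqref{eq:IR}. By Wiener's theorem, the distribution $\hat f$ is supported at $0$. So $f$ is a bounded polynomial, hence a constant.

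(b) By \eqref{eq:cont},
\[
|F^\HH_\beta f(v)|=|(J^\HH_{\beta_c}-J^\HH_\beta)f(v)|\le Ct(\varepsilon v_1+C_\varepsilon)+C\varepsilon t^{3/4}.
\]
For fixed $x$ and $j\in\{0,1\}$, Theorem~\ref{thm:1} gives $\sum_vG^\HH_\beta(x,v)v_1^j\le C_xt^{-(1+j)/2}$. Apply Lemma~\ref{lem:max} and let $t\to0$. We obtain $|f(x)|\le C'_x\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\subsection{Conclusion}

We first compare $D$ with $\cD_\beta$.

\begin{Lem}\label{lem:comp}
Fix $R$ large and $v\in\Z^d$. As $m\to0$ and $|x-y|\to\infty$, with $x,y,y+v\in\HH$,
\[
\frac{D^R_y(x)}{\cD_\beta(x,y)}\to1,\qquad\frac{\cD_\beta(x,y+v)}{\cD_\beta(x,y)}\cdot\frac{y_1}{y_1+v_1}\to1 .
\]
\end{Lem}

\begin{proof}
Let $I^\circ_\nu$ be $I_\nu$ with $w$ replaced by $1$. By \eqref{eq:ident} and scaling, $\cC_\beta(z)=s(\mathbf e_1)^{d-2}I_0^\circ(s(z)^2)$. As in Appendix~\ref{app:B}, it follows that
\[
\dd\cC_\beta=(\tfrac12+O(\varepsilon_m))I_1^\circ(s^2),\qquad\dd u=(\tfrac12+O(\varepsilon_m))I_1(q).
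\]
Since $0\le1-w(\tau)\le(R^2/\tau)^{1/8}$, the Bessel estimate \eqref{eq:bessel} gives $I_1(q)/I_1^\circ(q)=1+O(R^{1/4}T^{-1/8})$ for $|z|\ge R$. Moreover, $q$ and $s^2$ differ only for $m|z|\le2$, and there by a factor $1+O(\varepsilon_m)$. So $\dd u/\dd\cC_\beta\to1$ uniformly as $m\to0$ and $|z|\to\infty$. Integrating along $Z_\alpha$ gives the first limit.

Since $D^R_y(x)=D^R_x(y)$, the second ratio with $D^R$ in place of $\cD_\beta$ is $1+O(|v|/R)$ by \eqref{eq:reg}. As $R$ is arbitrary, the second limit follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By continuity in $\beta$ at fixed $x,y$, we may assume $\beta<\beta_c$. Consider sequences $\beta_n\to\beta_c$ and $x^n,y^n\in\HH$ with $|x^n-y^n|\to\infty$. We pass to subsequences freely, and assume that $h(x_1^n)/x_1^n\to\theta$. Define
\[
f_n(v):=\frac{G^\HH_{\beta_n}(x^n,y^n+v)}{\cD_{\beta_n}(x^n,y^n)}\qquad(y^n+v\in\HH).
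\]
By \eqref{eq:GD} and Lemma~\ref{lem:comp}, we may assume that $f_n$ converges pointwise to some $f$. For fixed $v$ and $n$ large, Lemma~\ref{lem:max} gives
\begin{equation}\label{eq:fn}
f_n(v)=\sum_zJ^\HH_{\beta_n}(y^n+v,y^n+v+z)f_n(v+z).
\end{equation}
We may pass to the limit in this sum. Indeed, use \eqref{eq:GD} with $R=R_0$ and with $x^n$ as the pole. By \eqref{eq:reg}, the terms with $M<|z|\le L$ contribute $O(M^{-3})f_n(v)$. By \eqref{eq:LJD} and $D\ge cU/T$, the terms with $|z|>L$ contribute $O(T^{-1})f_n(v)$, and $T\to\infty$.

\paragraph{One endpoint in the bulk.} Assume that $y_1^n\to\infty$. Then $f$ is bounded on $\Z^d$, by \eqref{eq:GD} and Lemma~\ref{lem:comp}. By \eqref{eq:fn}, \eqref{eq:V} and \eqref{eq:cont}, $F_{\beta_c}f=0$. So $f$ is constant by Lemma~\ref{lem:liou}(a).

Fix $\varepsilon>0$, then $R$ large, then $R'\ge R$. As $n\to\infty$, $S^R_{y^n}(y^n+v)$ converges to
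\[
\Psi_0(v):=\int_0^\infty w'(\tau)(4\pi\tau)^{-d/2}e^{-|v|^2/(4\tau)}\,d\tau .
\]
Proposition~\ref{prop:main}, \eqref{eq:tail} and Lemma~\ref{lem:comp} give
\[
\Big|\frac{\sigma^2}2f(0)\sum_{|v|<R'}\Psi_0(v)-\theta\Big|\le\varepsilon+C(R/R')^{1/4}.
\]
Since $\int_0^\infty w'=1$, the sum $\sum_v\Psi_0(v)$ tends to $1$ as $R\to\infty$. Letting $R'\to\infty$, $R\to\infty$ and $\varepsilon\to0$ gives $f(0)=2\theta/\sigma^2$. The sequences were arbitrary, so we have shown that, uniformly,
\begin{equation}\label{eq:bulkcase}
\frac{G^\HH_\beta(x,y)}{\cD_\beta(x,y)}-\frac2{\sigma^2}\frac{h(x_1)}{x_1}\longrightarrow0\qquad\text{as }\beta\uparrow\beta_c,\ |x-y|\to\infty,\ y_1\to\infty .
\end{equation}
The lower bound in \eqref{eq:GD} now implies $h(p)\ge cp$ for all $p\ge1$. In particular $h$ is positive, and \eqref{eq:bulkcase} proves the theorem when $y_1^n\to\infty$.

\paragraph{An endpoint near the wall.} It remains to treat the case where $y_1^n$ is constant. By translation, we may assume that $y^n=y$ is constant. Set $g(v):=y_1f(v-y)$ for $v\in\HH$. By \eqref{eq:fn}, $F^\HH_{\beta_c}g=0$. By Lemma~\ref{lem:comp},
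\[
\frac{g(v)}{v_1}=\lim_{n\to\infty}\frac{G^\HH_{\beta_n}(x^n,v)}{\cD_{\beta_n}(x^n,v)} .
\]
This ratio is bounded by \eqref{eq:GD}. By \eqref{eq:bulkcase}, it tends to $2\theta/\sigma^2$ as $v_1\to\infty$, uniformly in the other coordinates. Hence Lemma~\ref{lem:liou}(b) applies to $g(v)-2\theta h(v_1)/\sigma^2$, and this function vanishes. At $v=y$, we obtain $f(0)=\frac2{\sigma^2}\theta\,h(y_1)/y_1$, as required.
\end{proof}

\appendix
\section{Appendix: proofs of Lemmata~\ref{lem:diag} and~\ref{lem:rate}}\label{app:A}

Estimates like \eqref{eq:d1} and \eqref{eq:d3} go back to \cite{HS92,Har08}. We give a proof since we need them for the absolute weights $\pi_\beta$, with exponential factors, and for all admissible $\lambda$. We repeatedly use that cutting a path into pieces can only increase its weight.

\begin{proof}[Proof of Lemma~\ref{lem:diag}]
\emph{Paths of large radius.} We first show that, for $n>0$,
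\begin{equation}\label{eq:marked}
\sup_z\sum_{\gamma:0\to z,\ \rad(\gamma)\ge n}\beta_c^{|\gamma|}\rho(\gamma)\le Cn^{-5/2}.
\end{equation}
By \eqref{H1}, we may assume that $n$ is large and $|z|<n/8$. Let $Q(\gamma)$ be the number of times $j$ with $|\gamma(j)|\ge n/4$. Then
\[
\sum_{\gamma:0\to z}Q(\gamma)\beta_c^{|\gamma|}\rho(\gamma)\le\sum_{|v|\ge n/4}G_{\beta_c}(v)G_{\beta_c}(z-v)\le C/n,
\]
so the paths with $Q(\gamma)\ge n^{3/2}$ contribute at most $Cn^{-5/2}$. Any other path of radius at least $n$ contains a piece of at most $n^{3/2}$ steps from some $v$ to some $v'$, with $|v|,|v'|\le n+1$ and $|v-v'|\ge n/2$. Let $\beta':=\beta_c(1-n^{-3/2})$. Given $v$ and $v'$, such pieces have total weight at most $CG_{\beta'}(v'-v)\le Ce^{-cn^{1/4}}$, by \eqref{H1}. Summing over $v,v'$ proves \eqref{eq:marked}. We also have
\begin{equation}\label{eq:marked2}
\sum_{\gamma:0\to z}(|\gamma|+1)\beta_c^{|\gamma|}\rho(\gamma)\le(G_{\beta_c}*G_{\beta_c})(z)\le C.
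\end{equation}

\emph{The diagrams.} We use the standard resummation over laces \cite[Chapters~3--4]{Sla06}. For $|\gamma|\ge2$, it bounds $|\cJ(\gamma)|$ by a sum over $N\ge1$. The term $N=1$ is at most $\lambda\one_{\gamma_*=0}\,\rho(\gamma[1,|\gamma|])$, and satisfies all claims by \eqref{eq:marked} and \eqref{eq:marked2}. For $N\ge2$, the term is at most $\lambda^N$ times a sum, over ways of cutting $\gamma$ into $2N-1$ pieces called \emph{lines}, of the product of the weights $\rho$ of the lines. The lines join points $v_1=0,v_2,\dots,v_N=\gamma_*$ according to a multigraph $\mathcal M$ on $\{1,\dots,N\}$, which is the edge-disjoint union of
\begin{itemize}
\item the Hamiltonian path with edges $\{i,i+1\}$, $1\le i<N$;
\item the Hamiltonian cycle with edges $\{1,2\}$, $\{N-1,N\}$, and $\{i,i+2\}$, $1\le i\le N-2$.
\end{itemize}
All lines except the $N-2$ lines $\{i,i+2\}$ have at least one step.

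The path and the two arcs of the cycle are three edge-disjoint paths from $1$ to $N$. We may therefore absorb a factor $e^{2a|\gamma_*|}$ into the lines, while leaving any one chosen line unweighted. Each line is then bounded by $\tilde G:=G_\beta e^{a|\cdot|}$, or by $\tilde H:=(G_\beta-\delta_0)e^{a|\cdot|}$ if it has at least one step. Both are at most $K'\br\cdot^{2-d}$, which is square-summable. By \eqref{H3} and dominated convergence, we can choose $a_0$ so that
\[
\lambda\|\tilde H\|_2\|\tilde G\|_2\le\kappa':=(1+\kappa)/2<1 .
\]
Since $\|\tilde H\|_2\ge\beta$, the product of $\lambda^N$ and of the $\ell^2$ norms of all but at most three lines is at most $C\lambda\kappa'^N$. If a set of lines is the disjoint union of two spanning trees, then by the Cauchy--Schwarz inequality, the sum of its weight over the free vertices is at most the product of the $\ell^2$ norms.

\emph{Proof of \eqref{eq:d2} and \eqref{eq:d3}.} Deleting any one edge of $\mathcal M$ leaves two disjoint spanning trees. This is clear for an edge of the cycle. An edge of the path can be replaced by an edge of the cycle crossing the same cut. If $\rad(\gamma)\ge n$, then some line has radius at least $n/(2N)$. Bound this line by \eqref{eq:marked} and the others in $\ell^2$. The result is at most $C\lambda N^{7/2}\kappa'^Nn^{-5/2}$, which is summable in $N$. For \eqref{eq:d3}, write $|\gamma|$ as the sum of the lengths of the lines, and use \eqref{eq:marked2} instead.

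\emph{Proof of \eqref{eq:d1}.} By \eqref{eq:d3}, we may assume $z\ne0$. The numbers $|v_i|$ leave a gap of length at least $|z|/N$ in $[0,|z|]$. This splits $\{1,\dots,N\}$ into a set $B\ni1$ and its complement $B^c\ni N$, and every line between them has displacement at least $|z|/N$. Let $\mathcal M'$ be $\mathcal M$ with the vertices $1$ and $N$ identified.

Deleting the vertex $1$, or the vertex $N$, from $\mathcal M$ leaves two disjoint Hamiltonian paths on the remaining vertices. This has two consequences. First, $\mathcal M'$ contains two disjoint spanning trees. Second, the edges inside $B$ or inside $B^c$ form a union of two forests of $\mathcal M'$. Unions of two forests are the independent sets of a matroid, by the matroid union theorem \cite{Oxl11}. So this edge set extends to two disjoint spanning trees of $\mathcal M'$, with $2N-4$ edges in total. The three remaining lines all join $B$ to $B^c$.

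Bound these three lines by $K'(|z|/N)^{2-d}$ and the others in $\ell^2$, and sum over the at most $(2N)^3$ possible triples. This gives $C\lambda N^{3d}\kappa'^N|z|^{-3(d-2)}e^{-2a|z|}$. We conclude by summing over $N$, since $3(d-2)\ge d+4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
Call $b>0$ \emph{valid} if $G_\beta(z)\le C\br z^{2-d}e^{-bm|z|}$ uniformly in $z$ and in small $t$. By \eqref{H1}, some $b$ is valid. It suffices to show that if $b\le0.8$ is valid, then so is $0.9b'$, where $b':=\min\{1.9b,0.95\}$.

By \eqref{eq:d1} with $a=bm$, the function $P$ is analytic for $|\zeta|<2b$, and $P(\zeta)=|\zeta|^2+o(1)$ for real $|\zeta|\le b'$, as $t\to0$. For small $\zeta$,
\[
\sum_zG_\beta(z)\cosh(m\zeta\cdot z)=\frac{\chi}{1-P(\zeta)} .
\]
Along each ray, the left-hand side is a power series with non-negative coefficients. By Pringsheim's theorem, the identity extends to $|\zeta|\le b'$. Let $\tilde G(z):=G_\beta(z)e^{0.95b'm|z|}$. Using finitely many directions $\zeta$, we obtain $\|\tilde G\|_1\le C/t$.

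Let $\beta':=\beta_c-Mt$, where the constant $M$ is so large that $G_{\beta'}(z)\le K\br z^{2-d}e^{-m|z|}$. Write $\beta^n-\beta'^n=(\beta-\beta')\sum_{j<n}\beta'^j\beta^{n-1-j}$, and cut paths at their $(j+1)$-th step. This gives the standard inequality $G_\beta\le G_{\beta'}+Mt\,G_{\beta'}*\one_{|\cdot|=1}*G_\beta$. Hence
\[
\tilde G(z)\le K\br z^{2-d}+Ct\sum_v\br v^{2-d}\tilde G(z-v).
\]
Let $W:=\sup_{|z|\ge1/(2m)}\tilde G(z)$, which is finite. For $1/(2m)\le|z|\le1/m$, \eqref{H1} gives $\tilde G(z)\le Cm^{d-2}$. For $|z|>1/m$, split the sum at $|v|=\varepsilon/m$, with $\varepsilon<1/2$. Since $t\asymp m^2$, we find
\[
W\le Cm^{d-2}+C\varepsilon^2W+C\varepsilon^{2-d}m^{d-2}.
\]
Choosing $\varepsilon$ small gives $W\le Cm^{d-2}$. Together with \eqref{H1} for $|z|\le1/m$, this shows that $0.9b'$ is valid.
\end{proof}

\section{Appendix: heat kernel estimates}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{lem:heat}]
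(a) The classical asymptotics of modified Bessel functions give, for fixed $\mu>1$ and all $\varrho,m>0$,
\begin{equation}\label{eq:bessel}
\int_0^\infty\tau^{-\mu}e^{-\varrho^2/(4\tau)-m^2\tau}\,d\tau\asymp\Big(\frac{\varrho^2}{1+m\varrho}\Big)^{1-\mu}\frac{e^{-m\varrho}}{\sqrt{1+m\varrho}} .
\end{equation}
Assume that $q\ge R^2$ and take $\varrho=\sqrt q$, so that $\varrho\asymp r$ and $m\varrho=mr+O(1)$. The upper bound follows from $w\le1$. For the lower bound, restrict the integral to $[\varrho^2,2\varrho^2]$ if $m\varrho\le1$, and to $\frac{\varrho}{2m}[1,1+(m\varrho)^{-1/2}]$ otherwise. On these intervals, $\tau\ge R^2/2$ and so $w\ge c$. If $q\le R^2$, the substitution $\tau=R^2\tau'$ shows that $I_\nu(q)\asymp R^{2-d-2\nu}$, as required.

(b) Suppose that $g$ is even in $z_1$ and that $|\nabla^jg|\le C_jMr^{k-j}$ for all $j$. Then $|\nabla^j\dd g|\le C_j'Mr^{k-2-j}$ for all $j$. This is immediate where $|z_1|\ge r/2$. Elsewhere, it follows from $\dd g(z)=-\int_0^1\partial_1^2g(az_1,z_2,\dots,z_d)\,da$.

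The functions $q-|z|^2$ and $\vartheta-\sigma_\beta^2/2$ vanish for $|z|\le R$. By \eqref{eq:s}, they satisfy this hypothesis with $M=\varepsilon_m$, and with $k=2$ and $k=0$ respectively. This proves the bound on $\dd\vartheta$. It also gives $\dd q=-2+O(\varepsilon_m)$, and $\dd^jq=O(\varepsilon_mr^{2-2j})$ for $j\ge2$. Since $\dd$ obeys the chain rule and $T\le r^2$, part (a) yields
\[
\dd^j\big(I_\nu(q)\big)=2^{-j}(1+O(\varepsilon_m))\,I_{\nu+j}(q)\qquad(j\le3).
\]
One more derivative costs a factor of at most $C(r/T+1/r)\le C'/R$. This proves (b).

(c) The substitution $\tau\to s\tau$ gives
\[
A(s)=(4\pi)^{-d/2}s^{1-d/2}\int_0^\infty w(s\tau)\,\tau^{-d/2}e^{-s(1-2m\tau)^2/(4\tau)}\,d\tau .
\]
The functions $(\tau\partial_\tau)^jw$ are bounded, and $E^je^{-E}\le C_je^{-E/2}$ for $E\ge0$. Hence
\[
|(s\partial_s)^jA(s)|\le Cs^{1-d/2}\int_0^\infty\tau^{-d/2}e^{-s(1-2m\tau)^2/(8\tau)}\,d\tau\le C'e^{ms/2}\int_0^\infty\tau^{-d/2}e^{-s^2/(16\tau)-m^2\tau}\,d\tau .
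\]
By \eqref{eq:bessel} with $\varrho=s/2$ and by part (a), the right-hand side is at most $CA(s)$.
\end{proof}

\end{document}
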